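\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lop}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The failure of induced convergence]{The failure of induced convergence in optimized perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove Stevenson's conjecture that choosing the renormalization scheme by the principle of minimal sensitivity sums a factorially divergent perturbation series. At fixed energy the optimized approximants tend to zero, through all orders if the renormalons lie on one half-line and through every second order if they lie on both.
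\end{abstract}

\maketitle

\section{Introduction}

We answer the question of induced convergence in optimized perturbation theory in the negative, by bounding every solution of the optimization equations at large order. To do so we write these equations as one congruence of power series and show that the change of coupling it describes is close to a univalent function of bounded distortion. The proofs use formal power series and classical function theory, and no field theory is needed to follow them.

\medskip

An observable in a massless renormalizable theory such as QCD is computed as a series $a+r_1a^2+r_2a^3+\cdots$ in a coupling $a$, which runs according to a beta function proportional to $a^2(1+ca+c_2a^2+\cdots)$. The coupling may be redefined by any formal diffeomorphism tangent to the identity. This choice of \emph{renormalization scheme} does not affect the observable, but it does affect the approximation obtained by truncating the two series after $r_k$ and $c_k$. Stevenson's \emph{principle of minimal sensitivity} \cite{S81} selects, at each order $k$, a scheme at which the approximation is stationary in all $k$ scheme parameters. These are the renormalization scale and $c_2,\dots,c_k$. The resulting method, \emph{optimized perturbation theory}, is the subject of the book \cite{Sbook}.

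In a fixed scheme the series is expected to diverge factorially because of renormalons \cite{Beneke}. In 1984 Stevenson \cite{S84} proposed that the optimized approximants nevertheless converge to a meaningful sum, because the optimized coupling shrinks as the order grows. He supported this \emph{induced convergence} conjecture with an alternating factorial series for which only the scale is optimized. Van Acoleyen and Verschelde \cite{VAV} carried that analysis further, again for the scale alone. They found convergence to a cut-off Borel integral when there are only ultraviolet renormalons, and needed a modified criterion when there are infrared ones too. For the anharmonic oscillator, where there is also just one parameter to optimize, convergence of this kind is a theorem \cite{GKS}.

Much less is known when all the scheme parameters are optimized, as the principle requires. Maxwell \cite{Maxwell} reached a negative conclusion as early as 1984, namely that there is a finite limit only if the series converges in the schemes with $c_2=c_3=\cdots=0$. This was not taken to close the question: later work treats convergence as an open possibility \cite{S13} or as the expected behaviour \cite{S24}. Stevenson solved the optimization equations for the $r_j$ in terms of $a$ and the $c_j$ \cite{S13}. He also studied them at high order at an infrared fixed point, in a limit which has no factorial growth \cite{S16}.

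Our result confirms Maxwell's negative verdict by an independent argument, and shows that what actually happens is convergence to zero. If the renormalons lie on one half-line of the Borel plane, then at any fixed energy \emph{every} stationary point of order $k$ has coupling $a$ and value $R$ satisfying
\begin{equation}\label{eq:intro}
a=O(1/k),\qquad R=(1+o(1))\,a .
\end{equation}
So the coupling does shrink, but the prediction shrinks with it. This applies to the alternating factorial series itself. If there are renormalons on both half-lines, then \eqref{eq:intro} holds for all $k$ of one parity, which is enough to rule out a nonzero limit. We assume nothing about which stationary point is chosen or how its coefficients behave. The precise statement is Theorem~\ref{thm:main}.

\medskip

Section~\ref{sec:background} defines the optimized approximants and the class of divergent series that we treat. In Section~\ref{sec:identities} we derive two exact identities from stationarity. In Sections~\ref{sec:disc} and~\ref{sec:pinch} we use the first to control an optimized scheme on a suitable disc, for an arbitrary observable. The renormalons enter in Section~\ref{sec:collapse}, where the second identity gives the main theorem. Section~\ref{sec:remaining} deals with the orders of the other parity, and Section~\ref{sec:conclusion} records what remains open.

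\section{Background}\label{sec:background}

\subsection{Power series}

All power series have real coefficients. For a series $g(z)$ we write $g_m$ or $[z^m]g$ for a coefficient and $[g]_d$ for the truncation after degree $d$. We put $\theta=z\,d/dz$ and
\[
\|g\|=\sum_{m\ge0}|g_m|,\qquad \|g\|_d=\sum_{m\le d}|g_m| .
\]
Both are submultiplicative. The notation $x\lesssim y$ means $x\le Cy$ for a constant $C$, and $x\asymp y$ means $x\lesssim y\lesssim x$. We will use three classical facts.

\begin{theorem}\label{thm:classical}\leavevmode
\begin{enumerate}
\item \textup{(Kaluza \cite{Kaluza})} If $F_0=1$ and the sequence $(F_m)$ is positive and log-convex, then $1-1/F$ has nonnegative coefficients.
\item \textup{(\cite[Theorem 2.10]{Duren})} If $g=z+O(z^2)$ is holomorphic in the unit disc and $\Re(\theta g/g)>0$ there, then $g$ is univalent.
\item \textup{(Koebe, \cite[Theorem 2.3]{Duren})} If $g$ is univalent on the disc of radius $r$ about $z_0$, then its image contains the disc of radius $r|g'(z_0)|/4$ about $g(z_0)$.
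\end{enumerate}
\end{theorem}

\subsection{Schemes and optimized approximants}\label{sec:schemes}

We follow \cite{S81,S13}. In a given scheme the observable is a series $P(z)=z+r_1z^2+\cdots$ in the coupling. The coupling obeys $da/d\tau=-\beta(a)$, where $\tau$ is a multiple of the logarithm of the renormalization scale and
\[
\beta(z)=z^2B(z),\qquad B(z)=1+cz+c_2z^2+\cdots .
\]
A change of scheme composes $P$ with a formal diffeomorphism and pulls back the vector field $\beta\,d/dz$. It therefore preserves the series $\rho(y)=1+cy+\rho_2y^2+\cdots$ defined by
\begin{equation}\label{eq:rho}
z^2B(z)P'(z)=P(z)^2\rho(P(z)).
\end{equation}
Here $y^2\rho(y)$ is the beta function of Grunberg's effective charge \cite{Grunberg}. We regard $\rho$ as the given data.

Let $k\ge2$. A \emph{scheme of order $k$} is a pair $(P,a)$, consisting of a real polynomial $P=z+r_1z^2+\dots+r_kz^{k+1}$ and a number $a>0$, such that the polynomial
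\begin{equation}\label{eq:B}
B=\left[\frac{P^2\rho(P)}{z^2P'}\right]_k=1+cz+c_2z^2+\dots+c_kz^k
\end{equation}
is positive on $[0,a]$. Positivity says that the coupling can flow to $a$ from $0$. With $\beta=z^2B$, the flow equation integrates to $\tau=K(a)$, where
\[
K(x)=\lim_{\varepsilon\to0}\left(\frac1\varepsilon+c\log\varepsilon-\int_\varepsilon^x\frac{ds}{\beta(s)}\right).
\]
The \emph{value} and the \emph{energy} of the scheme are
\[
R=P(a),\qquad T=K(a)-r_1 .
\]
Up to an additive constant, $T$ is Stevenson's invariant $\boldsymbol\rho_1(Q)$, which is proportional to the logarithm of the physical energy $Q$.

Since $\partial T/\partial a\ne0$, the schemes of a given energy form a manifold with local coordinates $r_1,\dots,r_k$. We call a scheme \emph{stationary} if it is a critical point of $R$ on this manifold. Its value is then an \emph{optimized approximant}.

\begin{remark}
The usual coordinates are $\tau,c_2,\dots,c_k$. We have $\tau=T+r_1$, and $c_j+(j-1)r_j$ is a polynomial in $r_1,\dots,r_{j-1}$. So the change of coordinates is invertible, and our stationary schemes are the solutions of the optimization equations \cite[(3.6)]{S13}. Our order $k$ is called order $k+1$ there.
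\end{remark}

At high energy the observable is close to $1/T$. The induced convergence conjecture therefore requires, at the very least, that for fixed large $T$ there be optimized approximants which tend to a nonzero limit as $k\to\infty$.

\subsection{Renormalons}\label{sec:renormalons}

We say that $\rho$ is of \emph{renormalon type} if
\begin{equation}\label{eq:type}
\rho_j=\int y^{-j}\,d\nu(y)+d_j\qquad(j\ge1),
\end{equation}
where $\nu$ is a signed measure on $\RR\setminus\{0\}$ and there are $A,\gamma>0$ such that
\begin{itemize}
\item $\nu$ has constant sign on each of the two half-lines;
\item $\int e^{A/|y|}\,d|\nu|(y)<\infty$;
\item $\int|y|^{-j}\,d|\nu|(y)\ge(\gamma j)^j$ and $|d_j|\le(\gamma j/17)^j$ for all large $j$.
\end{itemize}
An order $k$ is \emph{aligned} if the measure $y^k\,d\nu(y)$ has constant sign on the whole line. If $\nu$ is carried by one half-line then every order is aligned. Otherwise the aligned orders are those of one parity.

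\begin{example}
The standard model of renormalon divergence is
\[
\rho_j=\sum_{i=1}^nK_i\,\Gamma(j+b_i)A_i^{-j}+O\bigl(j!\,(18A_0)^{-j}\bigr),\qquad A_0=\min_i|A_i|,
\]
with real parameters, $K_i,A_i\ne0$, and distinct pairs $(A_i,b_i)$. This is of renormalon type. Give $\nu$ the density $\sum_{A_iy>0}K_i(A_i/y)^{b_i}e^{-A_i/y}/|y|$ on an interval about $0$ so short that one term dominates on each side, and take $\gamma$ slightly less than $1/(eA_0)$. In particular, our hypothesis concerns only a bounded part of the Borel plane.
\end{example}

The hypothesis can also be checked in any scheme whose beta function converges.

\begin{proposition}\label{prop:reference}
Let $P_0,B_0$ satisfy \eqref{eq:rho}, with $B_0$ convergent. Suppose that $P_0$ is the asymptotic expansion of a function $g$ holomorphic for small $z$ with $-\delta<\arg z<\pi+\delta$. For $|\arg z|<\delta$ put $g_\pm(z)=\bigl(g(\pm z)-\overline{g(\pm\bar z)}\bigr)/2i$. Suppose that each $g_\pm$ either vanishes identically or satisfies
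\[
g_\pm(z)\sim K_\pm z^{b_\pm}e^{-A_\pm/z}\qquad(z\to0)
\]
with real $K_\pm\neq0$, real $b_\pm$ and $A_\pm>0$, and that they do not both vanish. Then $\rho$ is of renormalon type. On the half-line $\pm y>0$ the measure $|\nu|$ is respectively zero or has density $\asymp|y|^{b_\pm-3}e^{-A_\pm/|y|}$ near $0$.
\end{proposition}

\begin{proof}
On a smaller sector $g'\to1$, so $g$ has a holomorphic inverse on a sector containing a punctured closed upper half-disc, of radius $r$ say. Put $\Psi=z^2B_0g'$. By \eqref{eq:rho}, the function $\rho^+(y)=y^{-2}\Psi(g^{-1}(y))$ has asymptotic expansion $\rho$.

For small real $y$ choose a real $x=y+O(y^2)$ with $\Re g(x)=y$. Then $g^{-1}(y)=x+O(|\Im g(x)|)$. Since $\Psi'=O(|z|)$,
\[
y^2\Im\rho^+(y)=x^2B_0(x)\frac{d}{dx}\Im g(x)+O(|x\Im g(x)|).
\]
For $\pm x>0$ we have $\Im g(x)=g_\pm(|x|)$. If $g_\pm$ vanishes, so does the right side. Otherwise Cauchy's estimate gives $s^2g_\pm'(s)/g_\pm(s)\to A_\pm$ as $s\to0^+$, so the right side is asymptotic to $\pm A_\pm g_\pm(|x|)$. It then has constant sign for small $r$, and its size is $\asymp|y|^{b_\pm}e^{-A_\pm/|y|}$.

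Extend $\rho^+$ to the lower half-disc by reflection and apply Cauchy's formula to both half-discs. This gives \eqref{eq:type} with $d\nu=\Im\rho^+(y)\,dy/(\pi y)$ on $[-r,r]$ and $d_j=O(r^{-j})$.
\end{proof}

\begin{example}\label{ex:euler}
Take $B_0=1$ and the alternating factorial series $P_0=\sum_{n\ge0}(-1)^nn!\,z^{n+1}$, so that $\rho=1+y^2-4y^3+\cdots$. For $g$ we take $\int_0^\infty e^{-t/z}(1+t)^{-1}\,dt$, continued by rotating the ray of integration into the upper half-plane. Then $g_+=0$ and $g_-=\pi e^{-1/z}$. So $\rho$ is of renormalon type and every order is aligned.
\end{example}

\begin{example}\label{ex:adler}
The Adler function in the large-$\beta_0$ limit, as used in \cite{VAV}, has $B_0=1$ and Borel transform \cite{Broadhurst}
\[
\frac{32}{3(2-t)}\sum_{n\ge2}\frac{(-1)^nn}{(n^2-(1-t)^2)^2}.
\]
Let $g$ be the Laplace integral along a ray in the upper half-plane. Moving the contours for $g_\pm$ past the poles at $2$ and $-1$ shows that Proposition~\ref{prop:reference} applies with $A_+=2$ and $A_-=1$.
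\end{example}

\section{Optimization at large order}

\subsection{Context}

When only the scale is optimized, $P$ is roughly $z/(1-\chi z)$ with $\chi$ proportional to $k$. A coupling of size $1/k$ can then give a value of size $1$, because it lies close to the pole. We will see that stationarity in $c_2,\dots,c_k$ forbids such a pole: up to small errors, it bounds $P(z)/z$ by $4$ on the relevant disc.

Fix a stationary scheme $(P,a)$ of order $k$. We write
\begin{gather*}
\kappa=k-1,\qquad u=1/a,\qquad N=P'(a)\beta(a),\\
p=P/z,\qquad H=\theta P/P,\qquad W=[\rho(P)]_k .
\end{gather*}
Then $P'=pH$ and $B\equiv pW/H \pmod{z^{k+1}}$. Define
\[
I_j=\int_0^a\frac{x^{j-2}}{B(x)^2}\,dx\quad(j\ge2),\qquad
I_1=\lim_{\varepsilon\to0}\left(\log\varepsilon+\int_\varepsilon^a\frac{dx}{xB(x)^2}\right).
\]
Let $X$ be a random variable on $(0,a)$ with density $x^{k-2}/(I_kB(x)^2)$. Let $M$ be a series with
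\[
M_m=I_{k-m}/I_k=\EE[X^{-m}]\qquad(0\le m\le k-2).
\]
Its other coefficients are arbitrary for now.

\subsection{Two identities}\label{sec:identities}

Under a variation of the scheme,
\[
\delta R=\delta P(a)+P'(a)\,\delta a,\qquad
\delta T=\int_0^a\frac{\delta\beta}{\beta^2}\,dx-\delta r_1-\frac{\delta a}{\beta(a)} .
\]
So stationarity says that
\begin{equation}\label{eq:stat}
\delta P(a)+N\left(\int_0^a\frac{\delta\beta}{\beta^2}\,dx-\delta r_1\right)=0
\end{equation}
for every $\delta P$ in the span of $z^2,\dots,z^{k+1}$. The first identity is a generating function form of Stevenson's solution \cite[Section 4]{S13} of these equations. For a related equation at a fixed point see \cite[(6.1)]{S16}.

\begin{lemma}\label{lem:master}
We have $N=a^{k+1}/(\kappa I_k)$ and
\begin{equation}\label{eq:master}
(\kappa-\theta)(B^2M)\equiv\frac{\kappa p^2W}{1-uz}-\frac{z^{k-1}}{I_k}\pmod{z^k}.
\end{equation}
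\end{lemma}

\begin{proof}
A vector field $v\,d/dz$ with $v=O(z^2)$ gives the variation $\delta P=[vP']_{k+1}$. Differentiating \eqref{eq:B} shows that $\delta\beta=[v\beta'-\beta v']_{k+2}$. Take $v=z^i\beta$ with $0\le i\le\kappa$, so that
\[
\delta P=[z^{i+2}p^2W]_{k+1},\qquad \delta\beta=-i\,[z^{i+3}B^2]_{k+2}.
\]
For $i\ge1$ we have $\delta r_1=0$. With $m=\kappa-i$, equation \eqref{eq:stat} reads
\[
a^{k+1}[z^m]\frac{p^2W}{1-uz}=iN\sum_{j=0}^m(B^2)_jI_{k-m+j}=(\kappa-m)NI_k\,[z^m](B^2M).
\]
The case $m=0$ is the formula for $N$. Substituting it back gives \eqref{eq:master} in degrees up to $k-2$. For $i=0$ we have $\delta r_1=1$ and $\delta\beta=0$, so $a^{k+1}[z^{k-1}]\bigl(p^2W/(1-uz)\bigr)=N$. Hence both sides of \eqref{eq:master} vanish in degree $k-1$.
\end{proof}

The second identity comes from rescaling the coupling.

\begin{lemma}\label{lem:scaling}
Let $U=pH^{-2}\theta W$ and $\Lambda=\sum_{m=2}^kU_mM_{k-m}$. Then
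\begin{equation}\label{eq:scaling}
\Lambda=\frac{T-c-cI_1}{I_k}-\frac{\kappa R}{a^{k+1}} .
\end{equation}
\end{lemma}

\begin{proof}
Take $\delta P=\theta P-P$. Then $\delta r_1=r_1$, and \eqref{eq:B} gives
\[
\delta\beta=\bigl[\theta\beta-2\beta-P^3\rho'(P)/P'\bigr]_{k+2}=z^2\bigl(\theta B-[U]_k\bigr).
\]
Integration by parts yields
\[
\int_\varepsilon^a\frac{B'}{xB^2}\,dx=K(a)-\frac1{aB(a)}-c-c\log\varepsilon+o(1).
\]
We have $U_0=0$, $U_1=c$ and $N/(aB(a))=aP'(a)$. So \eqref{eq:stat} becomes $R=N\bigl(T-c-\sum_{m=1}^kU_mI_m\bigr)$. Now divide by $NI_k=a^{k+1}/\kappa$.
\end{proof}

\subsection{The optimized scheme on a disc}\label{sec:disc}

In this subsection and the next, $\rho$ is arbitrary, all implied constants are absolute, and $k$ exceeds an absolute constant. Put
\[
\eta=(\log k)^{-1/4}.
\]
Call a radius $\xi>0$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
\xi^{1-k}I_k\ge k^{7/8},\qquad \sum_{m=1}^km|W_m|\xi^m\le\eta,\qquad (\xi/a)^k\le\eta/k .
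\end{equation}
The admissible radii form an interval $(0,\xi_*]$ with $\xi_*<a$. At $\xi_*$ one of the three inequalities is an equality.

We will also need a lower bound on $B$. For $0<x<a$ write $x'=(1-1/k)x$ and set
\[
\Phi(x)=\EE\left[\frac{1-x'/a}{1-x'/\max(X,x)}\right].
\]
This function is continuous, is at most $k$, and tends to $1$ as $x\to0$. Call an admissible radius $\xi$ \emph{good} if $B(x)^2\Phi(x)\ge1/\log k$ for $0<x\le\xi$. Small radii are good, and Proposition~\ref{prop:good} will show that all admissible radii are.

To \emph{rescale by $\xi$} is to replace $P(z)$, $B(z)$, $\rho(y)$ and $a$ by $P(\xi z)/\xi$, $B(\xi z)$, $\rho(\xi y)$ and $a/\xi$. This preserves stationarity, and it has the effect
\begin{equation}\label{eq:rescale}
c\mapsto c\xi,\qquad R\mapsto R/\xi,\qquad T\mapsto\xi(T-c\log\xi),\qquad I_k\mapsto\xi^{1-k}I_k .
\end{equation}
It turns an admissible or good radius $\xi$ into the admissible or good radius $1$.

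For the rest of this subsection we assume that the radius $1$ is good. In particular
\[
I_k\ge k^{7/8},\qquad\|\theta W\|\le\eta,\qquad u^k\le\eta/k,\qquad L:=k(1-u)\gtrsim\log k .
\]
Let $t=1/\max(X,1)$, a random variable in $(u,1]$, and define
\[
M^\flat=\EE\left[\frac1{1-tz}\right],\qquad F=(1-uz)M^\flat,\qquad f=\sqrt F,\qquad \mu(s)=\EE\left[\frac1{1-t+s}\right].
\]
From now on we take $M_{k-1}=M^\flat_{k-1}\in[0,1]$. We will often use the inequalities
\begin{equation}\label{eq:elem}
\max\bigl(1-s,\tfrac12|1-z|\bigr)\le|1-sz|\le1-s+|1-z|\qquad(0\le s\le1,\ |z|\le1).
\end{equation}

\begin{lemma}\label{lem:f}\leavevmode
\begin{enumerate}
\item For $|z|\le1$ and $z\neq1$ we have $|M^\flat(z)|\gtrsim\mu(|1-z|)$ and $\Re F(z)\ge1/2$. If also $\Im z\ge0$, then $0\le\arg f(z)\le\pi/4$.
\item The series $f$ and $1-1/f$ have nonnegative coefficients, and $\|1-1/f\|\le1$. For $0\le x<1$ we have $f(x)^2\le(1-ux)/(1-x)$.
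\item We have $f_m\lesssim(m+1)^{-1/2}$ and $[z^m]\bigl(f/(1-uz)\bigr)\lesssim(1+m(1-u))^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\Im z\ge0$ the number $1/(1-tz)$ lies in the first quadrant and has real part at least $1/2$. So $\sqrt2\,|M^\flat|\ge\EE|1-tz|^{-1}$. Part (i) follows from this, from \eqref{eq:elem}, and from
\[
F=\EE\left[\frac ut+\left(1-\frac ut\right)\frac1{1-tz}\right].
\]

This formula also shows that the $F_m$ are the moments of a probability measure on $[0,1]$ which is not concentrated at $0$. By Kaluza's theorem $g=1-1/F$ has nonnegative coefficients. Hence so do $f=(1-g)^{-1/2}$ and $1-1/f=1-(1-g)^{1/2}$. Since $1/f>0$ on $[0,1)$, the coefficients of the latter sum to at most $1$. The bound on $f(x)$ holds because $t\le1$.

By \eqref{eq:elem}, $|(M^\flat)'|\le\EE|1-tz|^{-2}\lesssim|M^\flat|/|1-z|$ and $|M^\flat|\lesssim1/|1-z|$. It follows that the derivatives of $\sqrt{M^\flat}$ and $f$ are $O(|1-z|^{-3/2})$. Cauchy's formula on the circle of radius $1-1/(m+1)$ then bounds the $m$th coefficients of both functions by $O((m+1)^{-1/2})$. Finally $f/(1-uz)=\sqrt{M^\flat}\,(1-uz)^{-1/2}$ has $m$th coefficient
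\[
\lesssim\sum_{j=0}^m(m+1-j)^{-1/2}(j+1)^{-1/2}u^j\lesssim(1+m(1-u))^{-1/2},
\]
as one sees by splitting the sum at $j=m/2$.
\end{proof}

Next we show that little is lost in passing from $M$ to $M^\flat$.

\begin{lemma}\label{lem:M}
We have $\PP(X<1)\lesssim k^{-7/8}\log k$ and
\begin{equation}\label{eq:Blower}
B(x)^{-2}\lesssim k^{1/8}(\log k)^2\mu(1-x+1/k)\le\frac{k^{1/8}(\log k)^2}{1-x+1/k}\qquad(0<x\le1).
\end{equation}
Moreover $\|M/M^\flat-1\|_{k-1}\lesssim k^{-1/4}(\log k)^3$.
\end{lemma}

\begin{proof}
On $(0,1]$ we have $B^{-2}\le\Phi\log k\le k\log k$, which gives the bound on $\PP(X<1)$. Write $s=1-x+1/k$. If $X\ge1$, the denominator in the definition of $\Phi(x)$ is at least $\max(1-t,1-x,1/k)$. Hence $\Phi(x)\le3\mu(s)+k\,\PP(X<1)$. As $\mu(s)\ge1/3$, this gives \eqref{eq:Blower}.

The polynomial $\Delta=[M-M^\flat]_{k-1}$ is
\[
\Delta(z)=\frac1{I_k}\int_0^1\sum_{m=0}^{k-2}\bigl(x^{k-2-m}-x^{k-2}\bigr)z^m\,\frac{dx}{B(x)^2}.
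\]
Let $|z|=1$ and $d=|1-z|>0$. The two geometric sums here are bounded by $\min(k,2/|1-x\bar z|)$ and $x^{k-2}\min(k,2/d)$. Both bounds are $O(1/(s+d))$, by \eqref{eq:elem} and $x^{k-2}\lesssim1/(ks)$. Since $\mu(s)$ decreases and $s\mu(s)$ increases, $\mu(s)/(s+d)\le\mu(d)/s$. Therefore
\[
|\Delta(z)|\lesssim k^{-3/4}(\log k)^3\mu(d)\lesssim k^{-3/4}(\log k)^3|M^\flat(z)| .
\]
The function $\Delta/M^\flat$ is bounded and holomorphic in the disc. By Cauchy--Schwarz and Parseval, $\|\Delta/M^\flat\|_{k-1}$ is at most $\sqrt k$ times its supremum on the circle.
\end{proof}

We can now solve \eqref{eq:master} approximately.

\begin{lemma}\label{lem:V}
The series $V=(1-uz)MW^2/H^2$ satisfies $\|V-1\|_{k-1}\lesssim\eta$.
\end{lemma}

\begin{proof}
We work modulo $z^k$. By Lemma~\ref{lem:M},
\begin{equation}\label{eq:HV}
H\sqrt V=W\sqrt{(1-uz)M}\equiv f\cdot(1+h)
\end{equation}
for a polynomial $h$ with $h(0)=0$ and $\|h\|\lesssim\eta$. Substitute $B^2M\equiv p^2V/(1-uz)$ in \eqref{eq:master} and use $\theta p=p(H-1)$. This gives
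\[
(1-uz)(k+1-\theta)\frac V{1-uz}\equiv\kappa W-\frac{z^{k-1}}{I_k}+2HV .
\]
Let $\Lop$ be the inverse of the operator applied to $V$ on the left. Explicitly,
\begin{equation}\label{eq:L}
[z^m]\Lop g=\frac{g_m}{k+1-m}+\frac{u\,[z^{m-1}]\bigl(g/(1-uz)\bigr)}{(k+1-m)(k+2-m)} .
\end{equation}
Then
\begin{equation}\label{eq:fixed}
V\equiv\Lop\left(\kappa W-\frac{z^{k-1}}{I_k}+2f(1+h)\right)+2\Lop\bigl(f(1+h)(\sqrt V-1)\bigr).
\end{equation}

We claim that
\begin{gather}
\|\kappa\Lop1-1\|_{k-1}\lesssim\eta,\qquad \|\kappa\Lop z^j\|_{k-1}\lesssim j\quad(1\le j<k),\label{eq:La}\\
\|\Lop f\|_{k-1}\lesssim\eta,\qquad \|\Lop(z^jf)\|_{k-n}\lesssim n^{-1/3}\quad(j\ge0,\ 1\le n\le k).\label{eq:Lb}
\end{gather}
For \eqref{eq:La} it suffices by \eqref{eq:L} to show that $\sum_{i=1}^{k-j-1}u^{k-j-i}/i^2\lesssim(j+\eta)/k$ for $0\le j<k$. This is clear if $j\ge k/4$. Otherwise split the sum into three ranges.
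\begin{itemize}
\item For $i\le k/\log k$ we have $u^{k-j-i}\lesssim(\eta/k)^{1-j/k}\le(j+\eta)/k$, by convexity in $j$.
\item For $k/\log k<i\le k/4$ we have $u^{k-j-i}\le k^{-1/2}$, so these terms contribute $O(k^{-3/2}\log k)$.
\item The terms with $i>k/4$ contribute $O(1/(kL))$.
\end{itemize}
For \eqref{eq:Lb} we use Lemma~\ref{lem:f}(iii). Take $g=z^jf$ and sum \eqref{eq:L} over $m\le k-n$. The first term gives $O(n^{-1/3})$ by H\"older's inequality with exponents $3$ and $3/2$, and the second gives $O(1/n)$. For $g=f$ and $n=1$, splitting at $m=k/2$ improves these to $O(k^{-1/2}\log k)$ and $O(L^{-1/2})$. This proves the claim.

Since $\|\theta W\|\le\eta$, the claim shows that the first term on the right of \eqref{eq:fixed} is within $O(\eta)$ of $1$ in $\|\cdot\|_{k-1}$. Let $v_d=\|V-1\|_d$, so that $v_0=0$. The binomial series gives $\|\sqrt{1+g}-1\|\le\|g\|$ whenever $\|g\|\le1$. Thus, if $d\le k-n$ and $v_d\le1$, then $v_d\le C\eta+Cn^{-1/3}v_d$. Fix an absolute $n$ with $Cn^{-1/3}\le1/2$. We obtain
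\begin{equation}\label{eq:bootstrap}
d\le k-n\ \text{ and }\ v_d\le1\quad\Longrightarrow\quad v_d\le2C\eta .
\end{equation}

Next suppose that $d\le k-1$ and $v_{d-1}\le1$. Modulo $z^{d+1}$ we have $\sqrt V\equiv\sqrt{[V]_{d-1}}+V_dz^d/2$. So the coefficient of $z^d$ in \eqref{eq:fixed} reads $V_d=V_d/(k+1-d)+O(\eta+v_{d-1})$. Since $k+1-d\ge2$,
\begin{equation}\label{eq:step}
v_d\lesssim\eta+v_{d-1}.
\end{equation}
As $\eta$ is small, using \eqref{eq:step} and \eqref{eq:bootstrap} alternately gives $v_{k-n}\le2C\eta$. A further $n-1$ applications of \eqref{eq:step} finish the proof.
\end{proof}

By \eqref{eq:HV} and Lemma~\ref{lem:V}, there is a polynomial $q$ with $q(0)=0$ and $\|q\|\lesssim\eta$ such that $H\equiv f\cdot(1+q)\pmod{z^k}$. Define holomorphic functions on the unit disc by
\[
H^\flat=f\cdot(1+q),\qquad p^\flat=\exp\sum_{m\ge1}\frac{H^\flat_m}mz^m,\qquad P^\flat=zp^\flat,\qquad B^\flat=\frac{p^\flat W}{H^\flat}.
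\]
Then $p^\flat\equiv p$ and $B^\flat\equiv B$ modulo $z^k$.

\begin{proposition}\label{prop:flat}\leavevmode
\begin{enumerate}
\item $\|\log p^\flat\|\le\int_0^1(f(x)-1)\,dx/x+O(\eta)\le\log4+O(\eta)$.
\item $P^\flat$ is univalent, $|(P^\flat)'|\gtrsim1$, and $\|(P^\flat)'\|_{k-1}\lesssim\sqrt L$.
\item $\|fB^\flat\|\lesssim1$, $\|B^\flat\|\lesssim1$, and $\Re B^\flat\gtrsim1/|f|$ on the unit disc.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ell=\sum_{m\ge1}f_mz^m/m=\int_0^1(f(xz)-1)\,dx/x$. By Lemma~\ref{lem:f}(ii),
\[
\|\ell\|=\int_0^1\frac{f(x)-1}x\,dx\le\int_0^1\frac{(1-x)^{-1/2}-1}x\,dx=\log4 .
\]
Also $\|\log p^\flat-\ell\|\le\|q\|\sum_mf_m/(m+1)\lesssim\eta$. This proves (i), and shows that $\|p^\flat\|$ and $\|1/p^\flat\|$ are at most $4+O(\eta)$.

The argument of $\theta P^\flat/P^\flat=H^\flat$ is at most $\pi/4+O(\eta)$ in absolute value, so $P^\flat$ is univalent. The rest of (ii) follows from $(P^\flat)'=p^\flat H^\flat$, from $|f|^2\ge1/2$, and from $\|f\|_{k-1}\le ef(1-1/k)\lesssim\sqrt L$.

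The norm bounds in (iii) follow from (i) and $\|1/f\|\le2$. For $\Im z\ge0$ we have $\Im f(xz)\ge0$, so $0\le\Im\ell\le\log4$. Hence
\[
-\pi/4-O(\eta)\le\arg B^\flat\le\log4+O(\eta).
\]
Since $\log4<\pi/2$, this gives $\Re B^\flat\gtrsim|B^\flat|\gtrsim1/|f|$. The lower half-disc follows by symmetry.
\end{proof}

\subsection{The beta function, the energy and the value}\label{sec:pinch}

An optimized beta function can come arbitrarily close to having a double zero, a phenomenon which Stevenson calls a pinch \cite{Spinch}. We must show that this does not happen at an admissible radius. We have no information yet about $c_k$, so we use
\[
D=B-\theta B/k=\sum_{m<k}(1-m/k)B_mz^m,
\]
which does not involve it. The point is that $D$ is a Fej\'er mean of $B^\flat$.

\begin{proposition}\label{prop:good}
Every admissible radius is good.
\end{proposition}

\begin{proof}
It suffices to show that $B(\xi)^2\Phi(\xi)\gtrsim1$ whenever $\xi$ is good. Indeed, the supremum of the good radii is good by continuity, and this bound would let us pass beyond it if it were less than $\xi_*$.

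Rescale so that $\xi=1$, and put $\lambda=\Phi(1)^{-1/2}=1/f(1-1/k)$. For $r<1$,
\[
D(r)=\frac1{2\pi k}\int_{-\pi}^\pi\Re B^\flat(re^{i\varphi})\left(\frac{\sin(k\varphi/2)}{\sin(\varphi/2)}\right)^2d\varphi .
\]
The integrand is nonnegative by Proposition~\ref{prop:flat}(iii). For $1/k\le|\varphi|\le2/k$ and $r\ge1-1/k$, the inequalities \eqref{eq:elem} give $|F(re^{i\varphi})|\lesssim F(1-1/k)$, so $\Re B^\flat\gtrsim\lambda$ there. Letting $r\to1$, we get $D(1)\gtrsim\lambda$.

We extend this bound a little to the right. For a series $g$ write $\sigma_j(g)=\sum_{m<j}(j-m)g_m$. By Lemma~\ref{lem:f}(ii) the series $1/((1-z)f)$ has nonnegative coefficients, and $\sigma_j(1/f)$ is the sum of the first $j$ of them. Evaluating at $1-1/k$ gives $0\le\sigma_j(1/f)\le ek\lambda$ for $j\le k$. Since $\|fB^\flat\|\lesssim1$, it follows that $|\sigma_j(B^\flat)|\lesssim k\lambda$ for $j\le k$.

Let $0<\delta\le1$ and $1\le x\le1+\delta/k$, and put $\psi_m=\max(1-m/k,0)(x^m-1)$. Summing by parts twice,
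\[
D(x)-D(1)=\sum_{j=1}^k(\psi_{j-1}-2\psi_j+\psi_{j+1})\,\sigma_j(B^\flat).
\]
The second differences are $O(\delta/k^2)$ for $j<k$ and $O(\delta/k)$ for $j=k$. So $|D(x)-D(1)|\lesssim\delta\lambda$. For a small absolute $\delta$ we therefore have $D\gtrsim\lambda$ on $[1,x_0]$, where $x_0=1+\delta/k$.

Since $a^k\ge k/\eta$ we have $x_0<a$, and so $B(x_0)>0$. Integrating $(x^{-k}B)'=-kx^{-k-1}D$ gives
\[
B(1)\ge\int_1^{x_0}kx^{-k-1}D(x)\,dx\gtrsim\lambda . \qedhere
\]
\end{proof}

All the results of Section~\ref{sec:disc} thus hold at any admissible radius. We use them to estimate the right side of \eqref{eq:scaling}.

\begin{lemma}\label{lem:estimates}
Suppose that the radius $1$ is admissible. Then
\begin{enumerate}
\item $\|B\|\lesssim1$ and $|I_1|\lesssim I_k$;
\item $1/5\le T+\int_1^adx/\beta\le5$ and $\int_1^adx/\beta\le\sqrt{I_k/k}$;
\item $|R/a-1|\lesssim\|p^\flat-1\|+a^k/(k\sqrt{\log k})$.
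\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\|B\|_{k-1}\le\|B^\flat\|\le C$, and $B(1)>0$ gives $c_k\ge-C$. If $c_k\ge C+1$, then $B(x)\ge x^k$ for $x\ge1$, so $\PP(X\ge1)\le1/(kI_k)$. This contradicts Lemma~\ref{lem:M}. Hence $\|B\|\lesssim1$, and on $[0,1)$ we have
\begin{equation}\label{eq:BBflat}
B(x)=B^\flat(x)+O(x^k),\qquad B^\flat(x)\gtrsim\sqrt{1-x}.
\end{equation}
The range $x\le1/2$ therefore contributes $O(1)$ to $I_1$. The range $[1/2,1]$ contributes $O(k^{1/8}(\log k)^3)$ by \eqref{eq:Blower}, and $[1,a]$ contributes at most $I_k$.

(ii) The second inequality is Cauchy--Schwarz, since $\int_1^\infty x^{-k-2}\,dx\le1/k$. For the first, note that $T+\int_1^adx/\beta=K(1)-r_1$. Let $x_1=1-k^{-1/2}$. By \eqref{eq:Blower}, $K(1)=K(x_1)+O(k^{-3/16}\log k)$. By \eqref{eq:BBflat}, replacing $B$ by $B^\flat$ changes $K(x_1)$ by $o(1)$.

We have $1/W=1-cx+O(\eta x^2)$ with $|c|\le\eta$, and $H^\flat/p^\flat=1+O(x(1-x)^{-1/2})$. Therefore
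\[
\frac1{x^2B^\flat}=\frac{H^\flat}{x^2p^\flat W}=-\left(\frac1{P^\flat}\right)'-\frac cx+O\bigl(\eta(1-x)^{-1/2}\bigr).
\]
Since $1/P^\flat(\varepsilon)=1/\varepsilon-r_1+O(\varepsilon)$, integration gives $K(1)-r_1=1/P^\flat(x_1)+o(1)$. Now apply Proposition~\ref{prop:flat}(i).

(iii) We have the identity
\[
\frac Ra-1=\sum_{m=1}^{k-1}\frac{k-m}{k+1}\,r_ma^m+\frac{P'(a)-1}{k+1}.
\]
Note that $u^i\le e^{-Li/k}$. Hence $(1-m/k)a^m\le a^k/L$ for $0\le m\le k$, and $a^{k/2}\lesssim a^k/L$. Also $\sum_{m<k}m|r_m|\lesssim\sqrt L$ by Proposition~\ref{prop:flat}(ii). The terms with $m>k/2$ thus contribute $O(a^k/(k\sqrt L))$. For $m\le k/2$, convexity gives $a^m\le1+2ma^{k/2}/k$, so these terms contribute at most $\|p^\flat-1\|+O(a^k/(k\sqrt L))$.

Finally, integrating $(x^k/B)'=kx^{k-1}D/B^2$ gives $a^k/B(a)=kI_k\,\EE[XD(X)]$. By the formula for $N$,
\[
0<P'(a)=\frac k{\kappa a}\,\EE[XD(X)]\lesssim\max_{[0,a]}|D|\le\|B\|\,a^k/L .
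\]
As $a^k/L\ge1$ and $L\gtrsim\log k$, this completes the proof.
\end{proof}

\subsection{The collapse of the optimized approximants}\label{sec:collapse}

We come to the main result. From here on constants may depend on $\rho$.

\begin{theorem}\label{thm:main}
Let $\rho$ be of renormalon type. There are constants $\epsilon,C>0$ and a sequence $\epsilon_k\to0$ with the following property. If $k$ is aligned and sufficiently large, then every stationary scheme of order $k$ and energy $T\le\epsilon k$ satisfies
\[
a\le C/k\qquad\text{and}\qquad|R/a-1|\le\epsilon_k .
\]
\end{theorem}

For the proof, take a stationary scheme of large order $k$, not yet assumed to be aligned, and rescale it by its largest admissible radius $\xi=\xi_*$. The symbols $\rho$, $\nu$ and $d_j$ will continue to denote the original data, while all other symbols refer to the rescaled scheme. With $\Pi=\xi P^\flat$ we then have
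\begin{equation}\label{eq:WPi}
W\equiv\rho(\Pi)\pmod{z^{k+1}},\qquad\|\Pi\|\le(4+o(1))\xi,\qquad\|\theta\Pi\|_k\lesssim\xi\sqrt k .
\end{equation}

\begin{lemma}\label{lem:xi}
We have $\xi\le(4+o(1))/(\gamma k)$.
\end{lemma}

\begin{proof}
By Koebe's theorem $\Pi^{-1}$ is defined on the disc of radius $\xi/4$. There $|W\circ\Pi^{-1}|\le2$, and by \eqref{eq:WPi} the Taylor series of $W\circ\Pi^{-1}$ agrees with $\rho$ up to degree $k$. So $|\rho_j|\le2(4/\xi)^j$ for $j\le k$. At least one of $j=k-1$ and $j=k$ is aligned, and for that $j$ we have $|\rho_j|\ge(\gamma j)^j/2$.
\end{proof}

Put $\vartheta=e^{-A\gamma/200}$. Since $\xi\le5/(\gamma k)$,
\begin{equation}\label{eq:mass}
|\nu|\bigl(\{|y|<10\xi\}\bigr)\lesssim e^{-A/(10\xi)}\le\vartheta^{4k}.
\end{equation}
Let $J=[-\vartheta^2,\vartheta^2]$. On $J$ the function $\Pi$ is real and increasing, and $H^\flat\asymp1$ is positive. Define a signed measure on $J$ by
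\[
d\omega(x)=\frac{d\nu(y)}{H^\flat(x)},\qquad y=\Pi(x),
\]
and put $\Omega=\int|x|^{-k}\,d|\omega|$. Put also
\[
G=\frac{p^\flat\,[V]_{k-1}}{(1-uz)W^2}.
\]
By Lemma~\ref{lem:V} and Proposition~\ref{prop:flat}(i), the coefficients of $G$ are bounded, and $G\asymp1$ is positive on $J$.

\begin{lemma}\label{lem:omega}
We have $\|\theta W\|\lesssim k\Omega+k^{-1/2}$ and
\[
\Lambda=k\int x^{-k}G(x)\,d\omega(x)+O\bigl(\Omega+k^{-1/2}\bigr).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:split}
W_m=\int x^{-m}\,d\omega+E_m\quad(1\le m\le k),\qquad\text{where}\quad\sum_{m=1}^km|E_m|\lesssim k^{-1/2}.
\end{equation}
By \eqref{eq:type} and \eqref{eq:WPi},
\[
W_m=\sum_{j=1}^kd_j\,[z^m]\Pi^j+\int[z^m]\frac y{y-\Pi(z)}\,d\nu(y).
\]
The sum contributes at most $\|\theta\Pi\|_k\sum_{j\le k}j|d_j|\,\|\Pi\|^{j-1}$ to $\sum m|E_m|$. This is $O(k^{-1/2})$, because $(\gamma k/17)\|\Pi\|\le16/17+o(1)$. For $|y|\ge10\xi$ the geometric series gives $\|\theta(y/(y-\Pi))\|_k\le4\|\theta\Pi\|_k/|y|$, so these $y$ also contribute $O(k^{-1/2})$.

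Now let $|y|<10\xi$. Since $\Pi$ is univalent and has real coefficients, $y$ has at most one preimage in the unit disc, and any preimage is real. If $y=\Pi(x)$ with $x\in J$, we compute the coefficient by Cauchy's formula on $|z|=\vartheta$. The pole at $x$ then contributes $x^{-m}/H^\flat(x)$, which gives the main term of \eqref{eq:split}. Otherwise we use $|z|=\vartheta^3$, and there is no such pole. In both cases the open disc of radius $\vartheta^2-\vartheta^3$ about any point of the contour lies in the unit disc and contains no preimage of $y$. Koebe's theorem and Proposition~\ref{prop:flat}(ii) give $|y-\Pi|\gtrsim\xi$ on the contour, so the contour integral is $O(\vartheta^{-3k})$. By \eqref{eq:mass} these integrals contribute $O(k^2\vartheta^k)$ in all. This proves \eqref{eq:split}.

The bound on $\|\theta W\|$ follows by summing a geometric series. For $\Lambda$, note that $\theta W=O(z)$, so $UM\equiv G\,\theta W\pmod{z^{k+1}}$. Also $U_1M_{k-1}=O(\xi)=O(1/k)$. Hence
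\[
\Lambda=\sum_{m=1}^kmW_mG_{k-m}+O(1/k)=\int x^{-k}\sum_{j=0}^{k-1}(k-j)G_jx^j\,d\omega(x)+O(k^{-1/2}).
\]
On $J$ the inner sum is $kG(x)+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\epsilon=\gamma/100$. By \eqref{eq:rescale} and Lemma~\ref{lem:xi}, the rescaled scheme has $T\le1/10$ and $c=O(1/k)$. Lemma~\ref{lem:estimates}(ii) then gives
\begin{equation}\label{eq:Ibig}
I_k\ge k/100,\qquad|T|\le\sqrt{I_k/k}.
\end{equation}
So the first inequality in \eqref{eq:admissible} is strict, and one of the other two is an equality. We claim that in either case
\begin{equation}\label{eq:claim}
a^k\lesssim k/\eta .
\end{equation}

This is immediate if the third is an equality, so suppose that $\|\theta W\|=\eta$. Then $k\Omega\gtrsim\eta$ by Lemma~\ref{lem:omega}. Since $k$ is aligned, $x^{-k}\,d\omega$ has constant sign, and therefore
\begin{equation}\label{eq:nocancel}
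\left|\int x^{-k}G(x)\,d\omega(x)\right|\gtrsim\Omega .
\end{equation}
Lemma~\ref{lem:omega} now gives $|\Lambda|\gtrsim\eta$. On the other hand, \eqref{eq:scaling}, \eqref{eq:Ibig} and Lemma~\ref{lem:estimates} give
\[
|\Lambda|\lesssim\frac1k+\frac k{a^k}+\frac1{\sqrt{\log k}} .
\]
The first and last terms are $o(\eta)$, so \eqref{eq:claim} follows.

By \eqref{eq:claim}, $u\to1$ as $k\to\infty$, uniformly over the schemes in question. The original coupling is $\xi a$, so it is $O(1/k)$. By Lemma~\ref{lem:f}(ii), Proposition~\ref{prop:flat}(i) and dominated convergence, $\|\log p^\flat\|\to0$ uniformly. Lemma~\ref{lem:estimates}(iii) and \eqref{eq:claim} then give $R/a\to1$ uniformly, and this ratio is unchanged by rescaling.
\end{proof}

\begin{corollary}\label{cor:false}
The induced convergence conjecture fails for every $\rho$ of renormalon type. At no fixed energy is there a sequence of optimized approximants, one of each sufficiently large order, with a nonzero limit. For the alternating factorial series, every sequence of optimized approximants of fixed energy and increasing order tends to $0$.
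\end{corollary}

\begin{proof}
There are infinitely many aligned orders, and in Example~\ref{ex:euler} all orders are aligned. Apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{The remaining orders}\label{sec:remaining}

At an order which is not aligned, the contributions of the two half-lines to $\Lambda$ might cancel. Say that one half-line \emph{dominates} if its contribution to $\int|y|^{-j}\,d|\nu|$ exceeds that of the other by a factor growing exponentially in $j$. This is so in Example~\ref{ex:adler}. In that situation cancellation requires a beta function with exponentially large terms.

\begin{proposition}\label{prop:remaining}
Let $\rho$ be of renormalon type, with one half-line dominating. Consider stationary schemes of fixed energy and arbitrary orders $k\to\infty$, and suppose that $\Gamma:=\sum_{j=0}^k|B_j|a^j$ is $e^{o(k)}$. Then $a=O(1/k)$ and $R/a\to1$.
\end{proposition}

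\begin{proof}
Rescale as before, which does not change $\Gamma$. The proof of Theorem~\ref{thm:main} used the alignment of $k$ only for \eqref{eq:nocancel}. So it suffices to prove \eqref{eq:nocancel} when $k\Omega\gtrsim\eta$.

We first show that $\EE[t-u]\to0$. Fix $0<\delta<1/2$ and put $b=\min(a,1/\delta)$. On $[0,a]$ we have $0<B\le\Gamma$ and $|B''|\le k^2\Gamma$. Let $1\le x\le(1-\delta)b$ and $w=k^{-1}\sqrt{B(x)/\Gamma}\le1/k$. For $0\le s\le w$,
\[
B(x+s)\le B(x+s)+B(x-s)\le3B(x).
\]
The rescaled energy tends to $0$, so Lemma~\ref{lem:estimates}(ii) gives $6\ge\int_x^{x+w}ds/\beta(s)\ge\delta^2w/(3B(x))$. Hence $B(x)\ge e^{-o(k)}$ uniformly in $x$. Since $I_k\ge b^{k-1}/(k\Gamma^2)$,
\[
\PP\bigl(1\le X\le(1-\delta)b\bigr)\le e^{o(k)}(1-\delta)^k\to0 .
\]
Also $\PP(X<1)\to0$, and $t-u\le2\delta$ when $X>(1-\delta)b$. As $\delta$ is arbitrary, $\EE[t-u]\to0$.

For $m\ge1$ we have $F_m=\EE[t^{m-1}(t-u)]\le\EE[t-u]$. So $f\to1$ pointwise, and $\|\log p^\flat\|\to0$ by Proposition~\ref{prop:flat}(i) and dominated convergence. Thus $\Pi(x)=(1+o(1))\xi x$ uniformly on $J$.

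Let $\Omega_\pm$ and $n_\pm$ be the contributions of the two half-lines to $\Omega$ and to $\xi^k\int|y|^{-k}\,d|\nu|$. Points outside $\Pi(J)$ have $|y|\ge\vartheta^3\xi$, so \eqref{eq:mass} gives
\[
\Omega_\pm=e^{o(k)}\bigl(n_\pm+O(\vartheta^k+10^{-k})\bigr).
\]
Since $\Omega\gtrsim\eta/k$, the larger of $n_\pm$ is at least $e^{-o(k)}$, and it exceeds the smaller by an exponential factor. So one of $\Omega_\pm$ is $o(\Omega)$, which gives \eqref{eq:nocancel}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that optimizing the full renormalization scheme does not sum a series of renormalon type. Once an aligned order $k$ exceeds a fixed multiple of the logarithm of the physical energy, either there is no optimized approximant or all of them are $O(1/k)$. The convergence found in \cite{S84,VAV} thus depends on holding the beta function fixed. This says nothing against the use of minimal sensitivity at low orders.

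Our theorem concerns real stationary points, for observables normalized to begin with the first power of the coupling. Variants of the method which accept complex solutions or inflection points are not covered. With renormalons on both half-lines, Proposition~\ref{prop:remaining} leaves room for exceptional stationary points at the orders which are not aligned, and we do not know whether there are any. Finally, that the observables of full QCD are of renormalon type is the standard expectation \cite{Beneke}, but we have not proved it.

\end{document}
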